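\documentclass{amsart}
\usepackage[margin=.99in]{geometry}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\remarkend}{\,\hfill$\clubsuit$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\slrk}{sl.rk}
\DeclareMathOperator{\hgt}{ht}
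\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Subvarieties of general hypersurfaces are not cut out in lower degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subseteq\PP^n$ be a general hypersurface of degree $d$ in characteristic zero. We prove that, if $k(d+2)\geq 2n$, then no $k$-dimensional subvariety of $X$ is cut out, even at its generic point, by forms of degree less than $d$. There is no hypothesis on its degree, its singularities or its number of equations. For curves the result is sharp, and the smooth hypersurfaces for which it fails have the same codimension as those containing a line. For $d\geq n-2$, this extends the generic equality of strength and slice rank from complete intersections to components of arbitrary schemes defined in lower degree.
\end{abstract}
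\maketitle

\section{Introduction}

The \emph{strength} of a form, which is central to the proof of Stillman's conjecture by Ananyan and Hochster \cite{ah}, counts how many forms of lower degree are needed to generate an ideal containing it. In this paper we measure such an ideal by its codimension and allow any number of generators.

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\calS=\bigoplus_{j\geq0}\calS_j=\Bbbk[x_0,\ldots,x_n]$ with $n\geq 1$, let $\frm=(x_0,\ldots,x_n)$ and let $f\in\calS_d$ be a form of degree $d\geq2$.

\begin{definition}
The \emph{strength} $\str(f)$ is the least number of forms of positive degree less than $d$ that generate an ideal containing $f$. If these forms are required to be linear, one obtains the \emph{slice rank} $\slrk(f)$.
\end{definition}

\begin{definition}
The \emph{height} $\hgt(f)$ is the least integer $r$ for which there are an ideal $I$ generated by forms of degree less than $d$ and a minimal prime $\frp$ of $I$ of codimension $r$ such that $f\in I\calS_\frp$.
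\end{definition}

Krull's height theorem gives $\hgt(f)\leq\str(f)\leq\slrk(f)$. The first gap can be arbitrarily large. The generic $d\times d$ determinant lies in the ideal of maximal minors of $d-1$ of its rows, so its height is at most $2$, while Chen and Zhao \cite{cz} showed that its strength is $d$ when $d$ is prime. For general forms, Bik and Oneto \cite{bo} conjectured that the second inequality is an equality. After partial results in \cite{sz,ccg,cgghmns,bo}, this was proved by Ballico, Bik, Oneto and Ventura.

\begin{theorem}[{\cite{bbov}}]\label{thm:bbov}
A general $f\in\calS_d$ satisfies $\str(f)=\slrk(f)$. Moreover, for each $r$, the forms of strength at most $r$ and the forms of slice rank at most $r$ make up sets of the same dimension.
\end{theorem}

We expect that the bound on the number of generators is irrelevant to the first statement.

\begin{conjecture}\label{conj:height}
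A general $f\in\calS_d$ satisfies $\hgt(f)=\slrk(f)$.
\end{conjecture}

We prove this conjecture for $d\geq n-2$. In the remaining degrees, we prove it up to a factor $d/(d+2)$.

\subsection*{Geometric formulation of the problem}

Let $X=V(f)\subseteq\PP^n$, let $1\leq r<n$ and put $k:=n-r$. Then $\slrk(f)\leq r$ means that $X$ contains a $k$-plane. On the other hand, $\hgt(f)\leq r$ means that $X$ contains a component of dimension at least $k$, with its generic scheme structure, of a scheme defined by equations of degree less than $d$. So Conjecture~\ref{conj:height} predicts that a general hypersurface contains such a component only if it contains a $k$-plane. The bound on the degrees cannot be relaxed, as the linear sections of $X$ show.

We call $f$ \emph{smooth} if $X$ is a smooth hypersurface, and we study the set
\[
\calH_{n,r}:=\{f\in\calS_d\mid f\text{ is smooth and }\hgt(f)\leq r\}.
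\]

\begin{remark}\label{rmk:slice}
For $d\geq3$, the forms of slice rank at most $r$ have codimension
\[
\max\left\{0,\binom{d+k}{k}-r(k+1)\right\}
\]
in $\calS_d$; see \cite[Theorem 12.8]{harris}. A general such form is smooth when $2k<n$. For every $d\geq2$, a general hypersurface contains a line exactly when $d\leq 2n-3$.
\remarkend
\end{remark}

The proof of Theorem~\ref{thm:bbov} counts parameters, and it relies on knowing the Hilbert functions and Hilbert schemes of complete intersections. Neither is known for the subvarieties considered here, which include all reduced components of complete intersections of type $(d-1,\ldots,d-1)$.

The problem belongs to Noether--Lefschetz theory. For $n=3$, the Noether--Lefschetz theorem gives Conjecture~\ref{conj:height}, and its explicit form due to Green \cite{green} gives $\codim\calH_{3,2}\geq d-3$. Griffiths and Harris \cite{gh} asked whether, likewise, every curve on a very general threefold of degree $d\geq6$ in $\PP^4$ is cut out on it by a surface. Voisin \cite{voisin} showed that the answer is no. Positive results are known for subvarieties of small degree: Wu \cite{wu} for $n=4$, and Chen and Yang \cite{cy} for all $n$, proved that curves on a general hypersurface of degree $d\geq 2n-2$ have degree at least $d$. Lopez, Ravindra and Raychaudhury \cite{lrr} refined Wu's method to classify globally generated bundles of small regularity on very general hypersurfaces.

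Our main result holds in all dimensions and codimensions.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $1\leq r<n$ and $k=n-r$. Write $2r-1=qd+b$ with $0\leq b<d$. If $kd\geq 2r$, or equivalently $k>q$, then $\calH_{n,r}$ is a constructible subset of $\calS_d$ with
\[
\codim\calH_{n,r}\geq\binom{d+k-q}{d}-\binom{b+k-q}{b}>0.
\]
\end{theorem}

When $d\geq2r$, the bound reads $\binom{d+k}{k}-\binom{2r-1+k}{k}$. By Remark~\ref{rmk:slice}, for $2k<n$ it is optimal up to an additive constant independent of $d$, and exactly optimal if moreover $k=1$. For $2k\geq n$ the set $\calH_{n,r}$ is empty; see Theorem~\ref{thm:koszul}.

\begin{corollary}\label{cor:generic}
If $d\geq n-2$, then the height, the strength and the slice rank of a general form in $\calS_d$ coincide. If $n\geq 3$ and $d\geq 2n-2$, then $\calH_{n,n-1}$ has codimension exactly $d-2n+3$, which is that of the hypersurfaces containing a line.
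\end{corollary}

\begin{corollary}\label{cor:subvarieties}
Let $X=V(f)\subseteq\PP^n$ be a general hypersurface of degree $d$. The following hold for every closed subscheme $Z\subseteq X$ of dimension at least $2n/(d+2)$.
\begin{itemize}
\item[(a)] The form $f$ is a minimal generator of $I_Z$. In particular, $I_Z$ has regularity at least $d$.
\item[(b)] If $Z$ is integral, then there is no smooth point of $Z$ at which the conormal space is spanned by differentials of forms in $I_Z$ of degree less than $d$. In particular, $\deg Z\geq d$.
\end{itemize}
\end{corollary}

So, although a curve on a general hypersurface of degree $d\geq 2n-2$ need not be the intersection of $X$ with a surface, it always needs an equation of degree at least $d$, even locally at its generic point. When $n$ is large compared with $d$, we also have the following bound.

\begin{theorem}\label{thm:small}
A general $f\in\calS_d$ satisfies
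\[
\hgt(f)>n-\min\left\{\frac{2n}{d+2},\ \frac nd+\sqrt n\right\}.
\]
\end{theorem}

We do not settle Conjecture~\ref{conj:height} in general for $d<n-2$, and there our results do not recover Theorem~\ref{thm:bbov}.

The idea of the proof is to unfold $f$ along the equations $g_j$ of the subvariety, that is, to consider $F=f+\sum_j y_jg_j$ with new variables $y_j$. The fundamental class of the subvariety yields a Koszul cohomology class for the derivatives of $F$. This class is seen to be nonzero by a local computation, whereas its degree is bounded by setting $y=0$. Its construction is modelled on the Chern character of a matrix factorization \cite{pv,walker}. Applying Koszul vanishing to the tangent space of a family of hypersurfaces goes back to Green \cite{green} and Nori \cite{nori}, and our use of hyperplane restriction follows Otwinowska \cite{otw}.

\subsection*{Structure of the paper}

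In Section~\ref{sec:koszul}, we show that the generic tangent space of each component of $\calH_{n,r}$ has Koszul homology in high degree. In Section~\ref{sec:numerical}, we compare this with vanishing theorems and deduce the results above.

\section{A lower bound on the degrees of Koszul homology}\label{sec:koszul}

Fix $d\geq2$ and $1\leq r<n$. We put $k:=n-r$, $p:=2r-n-1$ and $M:=\dim\calS_{d-1}$.

\begin{lemma}\label{lem:local}
Let $f\in\calS_d$.
\begin{itemize}
\item[(a)] We have $\hgt(f)\leq r$ if and only if there are $g_1,\ldots,g_M\in\calS_{d-1}$ and a point $P$ of the scheme $Y=V(g_1,\ldots,g_M)\subseteq\PP^n$ such that $\dim_PY=k$ and $f$ vanishes on an open subscheme of $Y$ containing $P$. The same holds with $\dim_PY\geq k$.
\item[(b)] These conditions define a constructible subset of $\calS_d$, whose formation commutes with extensions of algebraically closed fields.
\item[(c)] If $f\in\calH_{n,r}$ and $\Lambda\subseteq\PP^n$ is a general linear space of codimension $s<k$, then $f|_\Lambda\in\calH_{n-s,r}$.
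\end{itemize}
\end{lemma}
\begin{proof}
(a). An ideal $I$ generated in degrees less than $d$ defines the same projective scheme as $I_{d-1}$. Given $I$ and $\frp$, take for $P$ a general point of $V(\frp)$. Given $Y$ and $P$, take for $\frp$ the ideal of a component of maximal dimension through $P$. This proves the version with $\dim_PY\geq k$. Cutting with general hyperplanes through $P$ gives the other one.

(b). Stratify $\calS_d\times\calS_{d-1}^M$ so that the family of schemes $Y\cap V(f)$ is flat over each stratum. Over a stratum, the ideal sheaf of $Y\cap V(f)$ in $Y$ commutes with base change, so its vanishing at $P$ is an open condition on $(f,g_1,\ldots,g_M,P)$. The local fiber dimension is upper semicontinuous. Now apply Chevalley's theorem.

(c). The space $\Lambda$ meets the open subscheme of $Y$ from (a) in dimension at least $k-s$, and $f|_\Lambda$ is smooth by Bertini's theorem.
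\end{proof}

For the rest of this section, assume that $\calH_{n,r}$ is nonempty and let $\Sigma$ be an irreducible component of its closure. It is stable under the connected group $\GL_{n+1}$. We apply Lemma~\ref{lem:local} to the geometric generic point of $\Sigma$. This gives a finite extension $K$ of $\Bbbk(\Sigma)$ and the following data in $R:=K[x_0,\ldots,x_n]$:
\begin{itemize}
\item the generic member $f\in R_d$ of $\Sigma$, which is smooth;
\item forms $g_1,\ldots,g_M\in R_{d-1}$ and a homogeneous minimal prime $\frp$ of $(g_1,\ldots,g_M)$ of codimension $r$;
\item elements $\lambda_1,\ldots,\lambda_M$ of $\calO:=R_\frp$ such that $f=\sum_j\lambda_jg_j$.
\end{itemize}

All differentials below are taken over $\Bbbk$, not over $K$. If $t_1,\ldots,t_m$ is a transcendence basis of $K$ over $\Bbbk$, then $\Omega^1_R$ is free on the $\dd x_i$ and the $\dd t_a$, and
\[
\dd f=\sum_{i=0}^n\frac{\partial f}{\partial x_i}\,\dd x_i+\sum_{a=1}^m\frac{\partial f}{\partial t_a}\,\dd t_a.
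\]
Since the characteristic is zero, the forms $\partial f/\partial t_a$ are a basis of the tangent space $T\subseteq R_d$ of $\Sigma$ at $f$. So $\codim T=\codim\Sigma$. As $\Sigma$ is $\GL_{n+1}$-stable, $T$ contains all forms $x_i\,\partial f/\partial x_j$. As $f$ is smooth, it follows that $T$ has no base points.

\begin{remark}\label{rmk:fundamental}
We recall some facts on local cohomology. We have $H^i_\frp(R)=0$ for $i<r$. The map $H^r_\frp(R)\to H^r_\frp(\calO)$ is injective, because the minimal injective resolution of $R$ embeds $H^r_\frp(R)$ in the injective hull of $R/\frp$. Both statements extend to all free $R$-modules.

Choose homogeneous $u_1,\ldots,u_r\in\frp$ generating $\frp\calO$. The \emph{fundamental class} of $V(\frp)$ is an element $\gamma\in H^r_\frp(\Omega^r_R)$ whose image in $H^r_\frp(\Omega^r_\calO)$ is the nonzero \v Cech class
\begin{equation}\label{eq:symbol}
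\left[\frac{\dd u_1\wedge\cdots\wedge\dd u_r}{u_1\cdots u_r}\right].
\end{equation}
Such a class exists for every integral closed subscheme of a smooth variety over a perfect field; see \cite{elzein} or \cite[Proposition 3.1.1]{cr}. This applies here since $R$ is a localization of a smooth $\Bbbk$-algebra.

Give $x_i$ and $\dd x_i$ degree $1$, and give $K$ and $\dd t_a$ degree $0$. The class \eqref{eq:symbol} is defined after inverting a single homogeneous element outside $\frp$, and it has degree $0$. By the injectivity above, $\gamma$ is homogeneous of degree $0$.
\remarkend
\end{remark}

We now adjoin variables $y_1,\ldots,y_M$, where $y_j$ and $\dd y_j$ have degree $1$, and define
\[
A:=R[y_1,\ldots,y_M],\qquad F:=f+\sum_{j=1}^My_jg_j\in A_d.
\]
Multiplication by $\dd F$ makes $\Omega^\bullet_A$ a complex whose differential raises degrees by $d$.

\begin{proposition}\label{prop:class}
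The cohomology group $H^{2r}(\Omega_A^\bullet,\dd F\wedge)$ is nonzero in degree $rd$.
\end{proposition}
\begin{proof}
We first construct a cocycle. Let $(C^\bullet,\partial)$ be the \v Cech complex on a finite set of homogeneous generators of $\frp$, with $C^0=R$, so that $C^\bullet\otimes_R-$ computes local cohomology. Each $\Omega^j_A$ is a free $R$-module. We view $\gamma$ as an element of $H^r_\frp(\Omega^r_A)$.

Since $f$ and the $g_j$ lie in $\frp$, we can write $F=\sum_ih_iu_i$ in $\calO[y_1,\ldots,y_M]$. The class \eqref{eq:symbol} is killed by each $u_i$ and by each $\dd u_i$, and hence by $\dd F$. By Remark~\ref{rmk:fundamental}, we get
\begin{equation}\label{eq:killed}
\dd F\wedge\gamma=0\quad\text{in }H^r_\frp(\Omega^{r+1}_A).
\end{equation}
Let $\gamma_r\in C^r\otimes\Omega^r_R$ be a cocycle of degree $0$ representing $\gamma$. We claim that there are elements $\gamma_i\in C^i\otimes\Omega_A^{2r-i}$ of degree $(r-i)d$ such that
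\begin{equation}\label{eq:staircase}
\partial\gamma_{i-1}=\dd F\wedge\gamma_i\qquad\text{for }i=r,\ldots,1.
\end{equation}
Indeed, $\gamma_{r-1}$ exists by \eqref{eq:killed}. Suppose that $\gamma_i$ has been found for some $i<r$. Then
\[
\partial(\dd F\wedge\gamma_i)=\dd F\wedge\dd F\wedge\gamma_{i+1}=0.
\]
As $H^i_\frp$ vanishes on free modules, $\dd F\wedge\gamma_i$ is a \v Cech coboundary. For $i\geq1$ this gives $\gamma_{i-1}$. For $i=0$ it gives $\dd F\wedge\gamma_0=0$. So $\gamma_0\in\Omega^{2r}_A$ is a cocycle of degree $rd$.

Next, we show that $\gamma_0$ is not a coboundary. Tensor the complex with the $R$-algebra homomorphism $A\to\calO$ given by $y_j\mapsto-\lambda_j$, and put $e_j:=\dd y_j+\dd\lambda_j$. Then
\[
\Omega^1_A\otimes_A\calO=\Omega^1_\calO\oplus\bigoplus_{j=1}^M\calO e_j.
\]
Since $f=\sum_j\lambda_jg_j$, the image of $\dd F$ in this module is
\[
\dd f-\sum_j\lambda_j\,\dd g_j+\sum_jg_j\,\dd y_j=\sum_jg_je_j.
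\]
Let $G^\bullet$ be the Koszul cochain complex of $g_1,\ldots,g_M$ over $\calO$, that is, the exterior algebra on the $e_j$ with multiplication by $\sum_jg_je_j$ as differential. Our complex has become the direct sum of the complexes $G^\bullet\otimes\Omega^l_\calO$, shifted by $l$. We project onto the summand with $l=r$ and denote by
\[
\overline\gamma_i\in C^i\otimes G^{r-i}\otimes\Omega^r_\calO
\]
the image of $\gamma_i$. By \eqref{eq:staircase}, the sum $z=\sum_i\pm\overline\gamma_i$, with suitable signs, is a cocycle of the total complex of $C^\bullet\otimes G^\bullet\otimes\Omega^r_\calO$.

The image of $z$ in the quotient complex $C^\bullet\otimes G^0\otimes\Omega^r_\calO$ represents, up to sign, the nonzero class \eqref{eq:symbol}. So $z$ is not a coboundary. On the other hand, $\frp$ is minimal over $(g_1,\ldots,g_M)$, so $G^\bullet$ becomes exact after inverting any element of $\frp$. Hence $C^i\otimes G^\bullet$ is exact for all $i>0$, and the projection of the total complex onto its quotient $C^0\otimes G^\bullet\otimes\Omega^r_\calO$ is a quasi-isomorphism. This projection sends $z$ to $\pm\overline\gamma_0$. Therefore $\overline\gamma_0$ is not a coboundary, and neither is $\gamma_0$.
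\end{proof}

For a finite list $\bb$ of forms in $R$, let $K_\bullet(\bb)$ be its Koszul complex, graded so that the differential preserves degrees, and let $H_i(\bb)$ be its homology. We write $H_i(T)$ when $\bb$ is a basis of $T$. Thus $H_i(T)_{id+j}$ is the middle homology of
\[
{\textstyle\bigwedge^{i+1}}T\otimes R_{j-d}\longrightarrow{\textstyle\bigwedge^{i}}T\otimes R_{j}\longrightarrow{\textstyle\bigwedge^{i-1}}T\otimes R_{j+d}.
\]

\begin{theorem}\label{thm:koszul}
There are integers $i$ and $j$ such that
\[
0\leq i\leq p,\qquad j\geq(k+1)d-n-1\qquad\text{and}\qquad H_i(T)_{id+j}\neq0.
\]
In particular, $\calH_{n,r}$ can only be nonempty if $p\geq0$, that is, if $2k<n$.
\end{theorem}
\begin{proof}
Let $D^\bullet$ be the complex $(\Omega^\bullet_A,\dd F\wedge)\otimes_AA/(y_1,\ldots,y_M)$. Filter $\Omega_A^\bullet$ by the powers of the ideal $(y_1,\ldots,y_M)$. This filtration is finite in each degree, and its $l$th quotient is a direct sum of copies of $D^\bullet$ with degrees raised by $l$. So Proposition~\ref{prop:class} shows that $H^{2r}(D^\bullet)$ is nonzero in some degree $w\leq rd$.

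The differential of $D^\bullet$ is multiplication by $\dd f+\sum_jg_j\,\dd y_j$. So $D^\bullet\cong\Hom_R(K_\bullet(\bb),R)$, where
\[
\bb=\left(\frac{\partial f}{\partial t_1},\ldots,\frac{\partial f}{\partial t_m},\frac{\partial f}{\partial x_0},\ldots,\frac{\partial f}{\partial x_n},g_1,\ldots,g_M\right).
\]
Under this isomorphism, the part of $D^l$ of degree $w$ corresponds to the part of $\Hom_R(K_l(\bb),R)$ of degree $w-ld$. Hence $H^{2r}(\Hom_R(K_\bullet(\bb),R))_{-t}\neq0$ for some $t\geq rd$.

Since $f$ is smooth, all $H_i(\bb)$ have finite length. It follows that
\[
H^{2r}(\Hom_R(K_\bullet(\bb),R))\cong\Ext^{n+1}_R(H_p(\bb),R).
\]
By graded local duality, the part of degree $-t$ of this module is dual to $H_p(\bb)_{t-n-1}$. As $r-p=k+1$, we conclude that
\[
H_p(\bb)_{pd+j}\neq0\quad\text{for some }j\geq(k+1)d-n-1.
\]
It remains to delete the entries of degree $d-1$ from $\bb$. For a list $\bb'$ and a form $g$ of degree $d-1$, there is an exact sequence
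\[
H_i(\bb')_{id+j}\longrightarrow H_i(\bb',g)_{id+j}\longrightarrow H_{i-1}(\bb')_{(i-1)d+j+1}.
\]
So, after each deletion, we have nonvanishing either for the same pair $(i,j)$ or for $(i-1,j+1)$. In the end only the basis of $T$ is left.
\end{proof}

\section{Numerical consequences}\label{sec:numerical}

We keep the notation $k=n-r$ and $p=2r-n-1$. The two theorems of Green used below hold over every algebraically closed field of characteristic zero, by the Lefschetz principle.

\subsection{A linear bound on the codimension}

Green's vanishing theorem \cite[Theorem 2]{green} states that, if $T$ is a base-point-free space of forms of degree $d$, then
\begin{equation}\label{eq:green}
H_i(T)_{id+j}=0\quad\text{whenever}\quad j\geq i+d+\codim T.
\end{equation}

\begin{proposition}\label{prop:linear}
We have $\codim\calH_{n,r}\geq kd-2r+1$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be a component of the closure of $\calH_{n,r}$. By Theorem~\ref{thm:koszul} and \eqref{eq:green}, we have
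\[
(k+1)d-n-1\leq p+d+\codim\Sigma-1.
\]
Now use that $p+n+1=2r$.
\end{proof}

\subsection{Restriction to linear subspaces}

Let $W\subseteq\calS_d$ be a subspace. Its codimension has a unique expansion $\sum_{i=1}^d\binom{m_i}{i}$ with $m_d>\cdots>m_1\geq0$, and the order on integers corresponds to the lexicographic order on $(m_d,\ldots,m_1)$. Green's hyperplane restriction theorem \cite{green2}, applied $s$ times, states that
\begin{equation}\label{eq:restriction}
\codim W|_\Lambda\leq\sum_{i=1}^d\binom{m_i-s}{i}
\end{equation}
for a general linear space $\Lambda$ of codimension $s$. Here $\binom{a}{i}=0$ for $a<i$.

\begin{lemma}\label{lem:restriction}
Let $0\leq b<d$. If $\codim W|_\Lambda\geq d-b$ for a general $\Lambda$ of codimension $s$, then
\[
\codim W\geq\sum_{i=b+1}^d\binom{i+s}{i}=\binom{d+s+1}{d}-\binom{b+s+1}{b}.
\]
\end{lemma}
\begin{proof}
Suppose not. Then there is an index $l>b$ such that $m_i=i+s$ for $i>l$ and $m_l<l+s$. It follows that $m_i<i+s$ for all $i\leq l$. So the right hand side of \eqref{eq:restriction} equals $d-l<d-b$, a contradiction.
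\end{proof}

\subsection{The case of small degree}

For $T=\calS_d$ and $i$ large, Garland's method improves on \eqref{eq:green}. We use it in the following form \cite{garland,bs}. Let $\Delta$ be a finite pure simplicial complex of dimension $i\geq1$. Suppose that the link of each face of dimension $i-2$ is a connected graph whose normalized adjacency matrix has second largest eigenvalue less than $1/i$. Then $\widetilde H_{i-1}(\Delta;\mathbb{Q})=0$.

\begin{lemma}\label{lem:garland}
If $j\geq d$ and $j(j-1)>id(d-1)$, then $H_i(\calS_d)_{id+j}=0$.
\end{lemma}
\begin{proof}
This is clear for $i=0$, so assume that $i\geq1$. Put $t=id+j$. We use the translation into matching complexes from \cite{krw}. As a functor of $\calS_1$, the space $H_i(\calS_d)_t$ is polynomial of degree $t$. So it suffices to show that its weight space of weight $(1,\ldots,1)$ vanishes when there are $t$ variables. This weight space is $\widetilde H_{i-1}$ of the simplicial complex whose faces are the collections of pairwise disjoint $d$-subsets of $\{1,\ldots,t\}$.

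Let $\Delta$ be the $i$-skeleton of this complex. It is pure of dimension $i$ since $j\geq d$. The link of a face of dimension $i-2$ is the Kneser graph of $d$-subsets of a set of size $j+d$. The eigenvalues of this graph are $(-1)^l\binom{j-l}{d-l}$ for $0\leq l\leq d$, where $l=0$ occurs once \cite{lovasz}. So its normalized second eigenvalue is
\[
\binom{j-2}{d-2}\Big/\binom{j}{d}=\frac{d(d-1)}{j(j-1)}<\frac1i.
\]
In particular the graph is connected, and Garland's criterion applies.
\end{proof}

\subsection{The conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constructibility follows from Lemma~\ref{lem:local}. Let $\Sigma$ be a component of the closure of $\calH_{n,r}$. Put $s:=k-q-1\geq0$, fix a linear space $\Lambda$ of codimension $s$ and let $\rho$ denote restriction to $\Lambda$. Since $\Sigma$ is $\GL_{n+1}$-stable, the space $\Lambda$ is general with respect to a general $f\in\Sigma$ and to its tangent space $T_f\Sigma$. By Lemma~\ref{lem:local}(c), the set $\rho(\Sigma)$ lies in the closure of $\calH_{n-s,r}$. As $n-s-r=q+1$, Proposition~\ref{prop:linear} gives
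\[
\codim\rho(T_f\Sigma)\geq\codim\rho(\Sigma)\geq(q+1)d-2r+1=d-b.
\]
Lemma~\ref{lem:restriction}, with $W=T_f\Sigma$, now gives the stated bound. It is positive because $b<d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The case $n=1$ is trivial, so let $n\geq2$ and let $f$ be general. If $d\geq2n-2$, then Theorem~\ref{thm:main} with $k=1$ gives $\hgt(f)\geq n\geq\slrk(f)$. If $n-2\leq d\leq2n-3$, then $n\geq3$ and $V(f)$ contains a line. In this case, Theorem~\ref{thm:main} with $k=2$ gives $\hgt(f)\geq n-1\geq\slrk(f)$. The statement on the codimension follows from Theorem~\ref{thm:main} and Remark~\ref{rmk:slice} with $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subvarieties}]
Let $k=\dim Z$ and $r=n-k$. Then $kd\geq2r$, so $\hgt(f)>r$ by Theorem~\ref{thm:main}. Let $I$ be the ideal generated by the forms in $I_Z$ of degree less than $d$.

(a). The ideal $I$ has a minimal prime of codimension at most $r$. So $f\notin I$, which means that $f\notin\frm I_Z$.

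(b). If there were such a point, then $V(I)$ and $Z$ would agree near it. Then $\frp=I_Z$ would be a minimal prime of $I$ with $f\in I\calS_\frp$, a contradiction. Finally, the cones over $Z$ obtained from general projections to $\PP^{k+1}$ are hypersurfaces of degree $\deg Z$, and the differentials of their equations span the conormal space at a general point of $Z$. So $\deg Z\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $r$ be the height of a general form. We may assume that $r<n$. Theorem~\ref{thm:main} gives $kd<2r$, that is, $k<2n/(d+2)$. Next, apply Theorem~\ref{thm:koszul} to $\Sigma=\calS_d$, for which $T=R_d$. As $i\leq p<n$, Lemma~\ref{lem:garland} shows that $j<d\sqrt n+1$. So $(k+1)d<n+2+d\sqrt n$. Since $d\geq2$, this gives $k<n/d+\sqrt n$.
\end{proof}

\begin{remark}
A smooth hypersurface of dimension at least $3$ with an indecomposable arithmetically Cohen--Macaulay bundle of rank $2$ is defined by the Pfaffian of a graded skew-symmetric matrix of size at least $4$ with entries in $\frm$ \cite{beauville}. Expanding along a row puts its equation in $\frm J$, where $J$ is the ideal of submaximal Pfaffians of a skew-symmetric matrix of odd size. Such an ideal has codimension at most $3$ \cite{be}. So Corollary~\ref{cor:subvarieties}(a) recovers the theorems of Mohan Kumar, Rao and Ravindra \cite{mrr1,mrr2} that no such bundle exists on a general hypersurface of degree at least $3$ in $\PP^5$, or of degree at least $6$ in $\PP^4$.
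\remarkend
\end{remark}

\begin{remark}
Theorem~\ref{thm:koszul} gives no information when $(k+1)d\leq n+1$, because $H_0(T)_0\neq0$. So, for fixed $d$, Theorem~\ref{thm:small} reaches the limit of this argument up to $O(\sqrt n)$. In contrast, Conjecture~\ref{conj:height} predicts that $n-\hgt(f)=O(n^{1/(d-1)})$.
\remarkend
\end{remark}

\end{document}
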